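\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Triple products on curves and quadrics through the canonical embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14H45, 14F08}
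\keywords{Moduli of curves, canonical embedding, Massey products, Grassmannian}

\begin{document}

\begin{abstract}
Fisette and Polishchuk showed that, in characteristic zero, the rational map
$\MM_{g,g}\dashrightarrow\A^{g^2-2g}$ given by triple products in the derived category of a curve
is birational onto its image when $g\ge 6$ and is dominant when $g\le 5$. Both of their proofs
depend on machine calculations. We give short proofs that can be checked by hand.
The argument for birationality works in every characteristic except $2$, and the argument for
dominance works in every characteristic.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

Consider a smooth projective curve $C$ of genus $g\ge 2$ with distinct points $p_1,\ldots,p_g$,
such that the divisor $D=p_1+\ldots+p_g$ has $h^0(D)=1$. Pick a local parameter $t_i$ at each
$p_i$. Up to an additive constant, there is exactly one function $f_i\in H^0(C,\OO(D+p_i))$ with
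leading term $t_i^{-2}$ at $p_i$. Let $\al_{ij}/t_j$ be its polar part at $p_j$, $j\neq i$.
The Laurent monomials in the $\al_{ij}$ that do not depend on the parameters define a rational map
$$\ov{\al}:\MM_{g,g}\dashrightarrow\G_m^{g^2-2g}\subset\A^{g^2-2g}.$$

This map was introduced by Fisette and Polishchuk \cite{FP}, who identified the matrix $(\al_{ij})$
with the Hochschild class of the product $m_3$ on the Ext-algebra of
$\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_g}$ (see \cite[Prop.\ 1.3.3, Cor.\ 2.4.3]{FP}).
Their main theorem says that in characteristic zero $\ov\al$ is birational onto its image for
$g\ge 6$, so that $m_3$ determines a generic pointed curve \cite[Thm.\ 3.2.1]{FP}. They complement it
by showing that $\ov\al$ is dominant for $g\le 5$ \cite[Thm.\ 5.2.2]{FP}. The purpose of this note is
to give simpler proofs of these two statements, the first for all characteristics $\neq 2$
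(Theorem \ref{birational-thm}) and the second for all characteristics (Theorem \ref{dominant-thm}).

In \cite{FP} the curve is recovered from the multiplication table for the sections of
$\OO(2D+p_1)$. This requires finding nine families of constants from six families of relations.
The decisive point is that two linear systems have the largest possible rank. It is verified there by
computer, on a degenerate curve of genus $6$, where each system has $60$ equations.

We use only the first of these two systems, which turns out to be an instance of the residue
theorem. Its solution gives the second-order jets of the canonical curve at the marked points, and
these determine the quadrics through the curve. Thus all the other relations, and with them the second
rank calculation, can be dropped. The main new ingredient is a proof of the remaining rank statement.
For the $6\times 6$ circulant matrix with first row $(0,1,1,0,1,0)$ the homogeneous system is solved
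by successive substitution (Lemma \ref{circulant-lem}). Six explicit lines in $\PP^4$ show that, up to
rescaling the rows, this matrix is a limit of matrices $(\al_{ij})$ of smooth curves
(Proposition \ref{genus-6-prop}). For $g\le 5$, in place of the calculation of the tangent map in
\cite{FP}, we write the canonical curve as a complete intersection and count the dimension of one fiber.

Several ideas are taken from earlier work. The relation \eqref{residue-eq} is one of those in
\cite[Lem.\ 4.1.4]{FP}, the description of $\al_{ij}$ by tangent vectors to the canonical curve is
\cite[Prop.\ 3.3.1]{FP}, and the passage from genus $6$ to higher genus follows
\cite[Prop.\ 4.2.2]{FP}. That second-order jets determine the quadrics was observed by Polishchuk in his
discussion of Petri's relations \cite[Sec.\ 2.7]{P}. All of these are proved below, and no result of
\cite{FP} or \cite{P} is assumed. Besides standard facts about curves and their moduli, we rely on Petri's
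theorem and on the construction of curves of genus $6$ inside the Grassmannian $G(2,5)$, familiar from
the work of Mukai \cite{Mukai}.

Here is the plan. Section \ref{residue-sec} introduces the functions $\al_{ij}$ and the linear
system. Section \ref{rank-sec} deals with the rank of this system. Birationality is deduced in
Section \ref{recon-sec}, and Section \ref{low-genus-sec} treats the case $g\le 5$.

\medskip

\noindent
{\it Notation and conventions}. The ground field $\kk$ is algebraically closed, and $g\ge 2$.
We write $\ov{\MM}^{(1)}_{g,g}\to\ov{\MM}_{g,g}$ for the $\G_m^g$-torsor classifying stable curves
$(C,p_\bullet)$ with nonzero tangent vectors $v_i$ at the points $p_i$, and $\MM^{(1)}_{g,g}$ for the open
part where $C$ is smooth. These stacks are irreducible (see \cite{DM}, \cite{Knudsen}).
Local parameters $t_i$ at $p_i$ always satisfy $dt_i(v_i)=1$. In the matrices $(\al_{ij})$, $(a_{ij})$, etc.,
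only the entries with $i\neq j$ are considered. The coordinate points of $\PP^{g-1}$ are denoted by $P_i$.
Near $P_i$ we set $x_i=1$ and use $(x_j)_{j\neq i}$ as affine coordinates.
References to \cite{FP} and \cite{P} follow the numbering of the arXiv versions.

\section{Differentials and residues}\label{residue-sec}

\subsection{The functions $\al_{ij}$}

Let $\UU\subset\ov{\MM}^{(1)}_{g,g}$ be the open substack where $h^0(D)=1$. For a curve in $\UU$ both
$H^1(C,\OO(D))$ and $H^0(C,\om_C(-D))$ vanish. By the first vanishing, the definition of $f_i$ and
$\al_{ij}$ from the Introduction makes sense. By the second, $H^0(C,\om_C)$ has a unique basis
$\eta_1,\ldots,\eta_g$ such that $\eta_i(v_i)=1$ and $\eta_j(v_i)=0$ for $j\neq i$.
We take this basis as the coordinates $x_1,\ldots,x_g$ of the canonical map, so that $p_i$ goes to $P_i$.

\begin{lem}\label{tangent-lem}
For $j\neq i$ one has $\eta_j=(-\al_{ij}t_i+O(t_i^2))dt_i$ at $p_i$. In other words, the canonical map
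sends $v_i$ to the tangent vector at $P_i$ with coordinates $(-\al_{ij})_{j\neq i}$.
\end{lem}

\begin{proof}
The form $f_i\eta_j$ is regular away from $p_i$ and $p_j$. Its residue at $p_j$ is $\al_{ij}$, and its
residue at $p_i$ is the coefficient of $t_i\,dt_i$ in $\eta_j$. The two residues add up to zero.
\end{proof}

The $\eta_j$ form a frame of the Hodge bundle over $\UU$, so the lemma shows that the $\al_{ij}$ are
regular functions on $\UU$. It also shows that $\al_{ij}$ vanishes only if
$\om_C(-2p_i-\sum_{l\neq i,j}p_l)$ has a nonzero section. For generic points on a smooth curve this is not
the case, because $h^0(\om_C(-2p_i))=g-2$.

When $(v_i)$ is replaced by $(\la_iv_i)$, the function $\al_{ij}$ is multiplied by $\la_i^2\la_j^{-1}$.
These characters of $\G_m^g$ generate a group of rank $g$. Hence the invariant Laurent monomials in the
$\al_{ij}$ form a lattice of rank $g^2-2g$. The components of $\ov\al$ are, by definition, the elements of a
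basis of this lattice.

\subsection{A linear system}

Assume that $\cha(\kk)\neq 2$. After a substitution $t_i\mapsto t_i+ct_i^2$ we have
$\eta_i=(1+O(t_i^2))dt_i$ at $p_i$. The form $f_i\eta_i$ has no poles other than $p_i$, so its residue there
is zero. This means that $f_i=t_i^{-2}+O(1)$ at $p_i$. For $i\neq j$ define $\be_{ij}$ and $\ga_{ij}$ by
\begin{equation}\label{expansion-eq}
\begin{aligned}
\eta_j&=-\bigl(\al_{ij}t_i+\be_{ij}t_i^2+O(t_i^3)\bigr)dt_i &&\text{at } p_i,\\
f_i&=\al_{ij}t_j^{-1}+\ga_{ij}+O(t_j) &&\text{at } p_j.
\end{aligned}
\end{equation}

\begin{lem}\label{residue-lem}
For distinct $i,j,k$ one has
\begin{equation}\label{residue-eq}
\al_{ik}(\ga_{jk}-\ga_{ji})+\al_{jk}(\ga_{ik}-\ga_{ij})-\al_{ji}\be_{ik}-\al_{ij}\be_{jk}
=\sum_{l\neq i,j,k}\al_{il}\al_{jl}\al_{lk}.
\end{equation}
\end{lem}

\begin{proof}
The residues of $f_if_j\eta_k$ at $p_i$, $p_j$ and $p_k$ are
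$$-\al_{ji}\be_{ik}-\ga_{ji}\al_{ik},\qquad -\al_{ij}\be_{jk}-\ga_{ij}\al_{jk},\qquad
\al_{ik}\ga_{jk}+\al_{jk}\ga_{ik}.$$
At any other marked point $p_l$ the residue is $-\al_{il}\al_{jl}\al_{lk}$. The sum of all residues is zero.
\end{proof}

Everything in this section applies equally to points of $\UU$ with values in an extension field of $\kk$.

\section{Rank of the linear system}\label{rank-sec}

Throughout this section $\cha(\kk)\neq 2$.

\subsection{Rigid matrices}

To a square matrix $(a_{ij})$ we attach the following equations in unknowns $b_{ij}$, $c_{ij}$, where
$i,j,k$ are distinct:
\begin{equation}\tag*{$[i,j;k]$}
a_{ik}(c_{jk}-c_{ji})+a_{jk}(c_{ik}-c_{ij})=a_{ji}b_{ik}+a_{ij}b_{jk}.
\end{equation}
They always have the {\it trivial} solutions, for which all $b_{ij}$ vanish and $c_{ij}$ depends only on $i$.
Let us call $(a_{ij})$ {\it rigid} if there are no others. This is a maximal rank condition, so it is
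Zariski open. It is also preserved when the rows are rescaled. Indeed, if the $i$th rows of $a$, $b$ and $c$
are multiplied by $r_i\neq 0$ for every $i$, then $[i,j;k]$ is multiplied by $r_ir_j$.

\begin{lem}\label{circulant-lem}
For $i,j\in\Z/6$ set $a_{ij}=1$ if $j-i\in\{1,2,4\}$, and $a_{ij}=0$ otherwise.
The matrix $(a_{ij})$ is rigid.
\end{lem}

\begin{proof}
We use the nine equations below, together with those obtained from them by shifting all the indices.
$$
\begin{array}{lrcl}
{[0,3;2]}\quad & c_{32}-c_{30}&=&0,\\
{[0,1;4]} & c_{14}-c_{10}&=&b_{14},\\
{[0,2;5]} & 0&=&b_{05}+b_{25},\\[5pt]
{[0,3;1]} & c_{31}-c_{30}+c_{01}-c_{03}&=&0,\\
{[0,2;1]} & c_{21}-c_{20}&=&b_{01}+b_{21},\\
{[0,2;3]} & c_{03}-c_{02}&=&b_{03}+b_{23},\\[5pt]
{[0,1;2]} & c_{12}-c_{10}+c_{02}-c_{01}&=&b_{12},\\
{[0,1;3]} & c_{03}-c_{01}&=&b_{13},\\
{[0,1;5]} & c_{05}-c_{01}&=&b_{15}.
\end{array}
$$
Subtracting a trivial solution, we may assume that $c_{i,i+3}=0$ for all $i$.
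The first three equations give, in turn,
$$c_{i,i+5}=0,\qquad b_{i,i+3}=0,\qquad b_{i,i+5}=0.$$
Put $u_i=c_{i,i+1}$. The next three give, in turn,
$$c_{i,i+4}=-u_{i+3},\qquad b_{i,i+1}=u_{i-1},\qquad c_{i,i+2}=-u_{i+1}.$$
The seventh now reads $u_{i+1}-u_{i+1}-u_i=u_i$, so $u_i=0$. Thus all $c_{ij}$ and all $b_{i,i+1}$ vanish.
By the last two equations, so do $b_{i,i+2}$ and $b_{i,i+4}$.
\end{proof}

\subsection{Curves of genus $6$}

Let $W$ be a vector space of dimension $5$, and let $G\subset\PP(\bigwedge^2W)=\PP^9$ be the Grassmannian,
with the Pl\"ucker equations $M\wedge M=0$. It is smooth and arithmetically Cohen--Macaulay, of
dimension $6$ and degree $5$, and $\om_G=\OO(-5)$. Hence a transversal intersection of $G$ with a
$\PP^5$ and a quadric is a smooth connected curve of degree $10$ that spans this $\PP^5$ and has canonical
bundle $\OO(1)$. That is, it is a canonical curve of genus $6$ (cf.\ \cite{Mukai}).
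Transversal intersections exist by Bertini's theorem.

\begin{prop}\label{genus-6-prop}
There is a smooth curve $(C,p_\bullet,v_\bullet)$ of genus $6$ with $h^0(D)=1$ whose matrix $(\al_{ij})$
is rigid.
\end{prop}

\begin{proof}
{\bf Step 1}. We index the points and the coordinates by $\Z/6$. Let $S$ be the irreducible variety of
collections $s=(M_0,\ldots,M_5,Q)$, where the $M_i\in\bigwedge^2W$ are decomposable and $Q$ is a quadratic
form on $\PP^5$ vanishing at all $P_i$. Define $C_s\subset\PP^5$ by
$$\Bigl(\sum_j x_jM_j\Bigr)\wedge\Bigl(\sum_j x_jM_j\Bigr)=0,\qquad Q(x)=0.$$
This scheme contains every $P_i$. If $q_{ij}$ is the coefficient of $x_ix_j$ in $Q$, then the tangent space
to $C_s$ at $P_i$ is given by
\begin{equation}\label{tangent-space-eq}
\sum_{j\neq i}x_j\,M_i\wedge M_j=0,\qquad \sum_{j\neq i}q_{ij}x_j=0.
\end{equation}
Since $M_i\wedge\bigwedge^2W$ has dimension at most $3$, this is a system of rank at most $4$ in five unknowns.
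Therefore the condition that all six tangent spaces are lines is open in $S$, and where it holds
these lines depend regularly on $s$. Let $S'\subset S$ be the open subset where, in addition, generators
of the six lines are the rows of a rigid matrix. The choice of generators does not matter.

Let $S''\subset S$ be the open subset where the $M_i$ are linearly independent and $C_s$ is a smooth curve.
It is nonempty: take a transversal intersection as above and six points on it that span its $\PP^5$.
For $s\in S''$ the curve $C_s$ is canonical, and the points $p_i=P_i$ satisfy $h^0(D)=1$ because they lie on
no hyperplane. Choose $v_i$ so that the $x_j$ correspond to the $\eta_j$. By Lemma \ref{tangent-lem}, the rows of
$(\al_{ij})$ generate the tangent lines. So any $s\in S'\cap S''$ gives the required curve.
As $S$ is irreducible, it remains to find a single point of $S'$.

\smallskip

\noindent
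{\bf Step 2}. Let $e_0,\ldots,e_5$ be the standard basis of $\kk^6$, and take
$$W=\{w\in\kk^6\ |\ w_0+w_2+w_4=w_1+w_3+w_5\}.$$
Set $Q=x_0x_3+x_1x_4+x_2x_5$ and $M_i=y_i\wedge z_i$, where
$$y_i=e_{i+2}-e_{i+4},\qquad z_i=e_{i+2}+e_{i+3}+e_{i+4}+e_{i+5}.$$
These data are invariant under the shift of indices, so it is enough to solve \eqref{tangent-space-eq} for $i=0$.
The map
$$\pi:W\to\kk^3,\qquad w\mapsto(w_0,\ w_1,\ w_3-w_5),$$
is surjective, with kernel spanned by $y_0$ and $z_0$. Hence $M_0\wedge N=0$ if and only if $N$ maps to zero in
$\bigwedge^2\kk^3$. We identify the latter space with $\kk^3$ by the cross product and compute the images of
the $M_j$:
$$
\begin{array}{c|c|c|c}
j&\pi(y_j)&\pi(z_j)&\pi(y_j)\times\pi(z_j)\\ \hline
1&(0,0,2)&(1,0,0)&(0,2,0)\\
2&(-1,0,0)&(1,1,-1)&(0,-1,-1)\\
4&(1,0,0)&(1,1,1)&(0,-1,1)\\
5&(0,1,-1)&(0,1,1)&(2,0,0)
\end{array}
$$
The row $j=3$ is not needed, since the second equation in \eqref{tangent-space-eq} is $x_3=0$.
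The first equation then becomes
$$2x_5=0,\qquad 2x_1-x_2-x_4=0,\qquad x_4-x_2=0.$$
So the tangent space at $P_0$ is the line spanned by $(x_1,\ldots,x_5)=(1,1,0,1,0)$.
This vector and its shifts are the rows of the matrix of Lemma \ref{circulant-lem}. Hence our point lies in $S'$.
\end{proof}

\begin{rem}
The positions of the nonzero entries have a geometric explanation. We have $y_0+y_2+y_4=0$ and $z_1=z_0+y_4$.
So the plane in $\PP(W)$ spanned by $y_0$, $z_0$, $y_2$ contains the line $M_0$ and meets the lines $M_1$, $M_2$, $M_4$.
These three lines therefore become concurrent after projection from $M_0$.
\end{rem}

\subsection{Curves of higher genus}

\begin{prop}\label{rigid-prop}
Let $g\ge 6$, and let $I\subset\{1,\ldots,g\}$ have six elements. Then the matrix $(\al_{ij})_{i,j\in I}$ is rigid
on a dense open part of $\UU$.
\end{prop}

\begin{proof}
Since $\UU$ is irreducible and rigidity is an open condition, one example suffices. Let $C'$ be the curve of
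Proposition \ref{genus-6-prop}, with its marked points labeled by $I$. If $g=6$ we are done. Otherwise,
take a smooth curve $C''$ of genus $g-6$ with $g-6$ generic marked points, labeled by the remaining indices,
and form a stable curve $C$ by gluing an unmarked point of $C'$ to an unmarked point of $C''$. Then
$$H^0(C,\om_C)=H^0(C',\om_{C'})\oplus H^0(C'',\om_{C''}).$$
It follows that $C$ lies in $\UU$, and that for $j\in I$ the form $\eta_j$ is the corresponding form on $C'$
extended by zero. By Lemma \ref{tangent-lem}, $(\al_{ij})_{i,j\in I}$ is the matrix of $C'$.
\end{proof}

\section{Recovering the curve}\label{recon-sec}

\subsection{Quadrics}

We use Petri's theorem in the following form, valid over an algebraically closed field of any characteristic
(see \cite{SD}). If a smooth curve of genus $\ge 4$ is not hyperelliptic, not trigonal and not a plane quintic,
then the ideal of its canonical embedding is generated by quadrics.

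\begin{lem}\label{quadrics-lem}
Let $g\ge 6$. For generic $(C,p_\bullet)$ the ideal of the canonical curve $C\subset\PP^{g-1}$ is generated by the
quadratic forms that vanish on the subscheme $3D\subset C$.
\end{lem}

\begin{proof}
The curves excluded in Petri's theorem depend on at most $2g+1<3g-3$ moduli. So we only have to show that a
quadric containing $3D$ contains $C$. This follows from $H^0(C,\om_C^2(-3D))=0$. To see this vanishing, note that
$C^g\to\Pic^g(C)$ is surjective, and so is multiplication by $3$ on the Jacobian. Hence $\om_C^2(-3D)$ is a
generic line bundle of degree $g-4$, and such a bundle has no nonzero sections.
\end{proof}

\subsection{Birationality}

\begin{thm}\label{birational-thm}
Assume that $\cha(\kk)\neq 2$ and $g\ge 6$. Then $\ov\al:\MM_{g,g}\dashrightarrow\G_m^{g^2-2g}$ is birational
onto its image.
\end{thm}

\begin{proof}
A generic curve has no nontrivial automorphisms, so a dense open part of $\MM^{(1)}_{g,g}$ is a variety.
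Let $K$ be its function field and $(C,p_\bullet,v_\bullet)$ the generic curve over $K$.
Let $L\subset K$ be the subfield generated over $\kk$ by all $\al_{ij}$.

\smallskip

\noindent
{\bf Step 1}. {\it All $\be_{ij}$ lie in $L$.}
View \eqref{residue-eq} as an inhomogeneous linear system over $L$. It has the solution $(\be,\ga)$ over $K$,
so it also has a solution $(\be',\ga')$ over $L$. The difference $(\be-\be',\ga-\ga')$ satisfies the equations
$[i,j;k]$ for the matrix $(\al_{ij})$. For a six-element set $I$, the equations with $i,j,k\in I$ involve only
indices from $I$. By Proposition \ref{rigid-prop}, they force $\be_{ij}=\be'_{ij}$ for $i,j\in I$.
Every pair of indices lies in some $I$, so $\be=\be'$.

\smallskip

\noindent
{\bf Step 2}. {\it One has $L=K$.}
By \eqref{expansion-eq}, the canonical embedding is given near $p_i$ by
$$x_j=\eta_j/\eta_i\equiv-\al_{ij}t_i-\be_{ij}t_i^2 \pmod{t_i^3}.$$
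So, by Step 1, the vanishing of a quadratic form on $3D$ is expressed by linear equations with coefficients in $L$.
By Lemma \ref{quadrics-lem}, the subscheme $C\subset\PP^{g-1}_K$ is defined over $L$. The same is true for
the points $p_i=P_i$ and, by Lemma \ref{tangent-lem}, for the vectors $v_i$. Therefore the generic point
$\Spec K\to\MM^{(1)}_{g,g}$ factors through $\Spec L$. In other words, the identity map of $K$ takes values in $L$.

\smallskip

\noindent
{\bf Step 3}. {\it The components of $\ov\al$ generate the function field of $\MM_{g,g}$.}
Let $h\in K$ be invariant under $\G_m^g$. By Step 2, we have $hB=A$, where $A,B\in\kk[\al_{ij}]\subset K$ and
$B\neq 0$. Passing to weight components, we may assume that $A$ and $B$ are linear combinations of monomials
of one and the same weight. Dividing both by one such monomial, we express $h$ as a ratio of linear
combinations of invariant Laurent monomials.
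\end{proof}

\section{Curves of genus at most $5$}\label{low-genus-sec}

In this section the characteristic is arbitrary, and the points and coordinates are indexed by $\Z/g$.

\subsection{Complete intersections}\label{ci-sec}

For $g=3$, $4$, $5$, let $V$ be the vector space of collections $(F_1,\ldots,F_{g-2})$ of forms on $\PP^{g-1}$
that vanish at all $P_i$ and have degrees $(4)$, $(2,3)$, $(2,2,2)$, respectively. Let $J_i$ be the Jacobian matrix
of such a collection at $P_i$, of size $(g-2)\times(g-1)$. The maximal minors of $J_i$, taken with alternating
signs, form a vector which spans $\ker J_i$ if $J_i$ has maximal rank and is zero otherwise.
Taking these $g$ vectors as the rows of a matrix, we get a polynomial map
$$\mu:V\to\A^{g^2-g}.$$

A generic element of $V$ defines a smooth curve $C$, since any smooth complete intersection of the given type
contains $g$ linearly independent points. Consider the adjunction isomorphism $\OO_C(1)\simeq\om_C$.
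In the chart $x_i=1$ it takes the section $x_i$ to the form $\eta_i$ that satisfies $dx_j=\pm\Delta_j\eta_i$ for all
$j\neq i$, where $\Delta_j$ is the Jacobian minor omitting the variable $x_j$. Normalize $v_i$ by $\eta_i(v_i)=1$.
Then Lemma \ref{tangent-lem} shows that $(\al_{ij})$ equals $\mu(F_1,\ldots,F_{g-2})$, up to signs that do not
depend on the forms. Consequently, if $\mu$ is dominant then the $\al_{ij}$ are algebraically independent,
and so $\ov\al$ is dominant.

\subsection{Dominance}

\begin{thm}\label{dominant-thm}
For $2\le g\le 5$ the map $\ov\al:\MM_{g,g}\dashrightarrow\G_m^{g^2-2g}$ is dominant.
\end{thm}

\begin{proof}
For $g=2$ the target is a point. In the other cases we show that $\mu$ is dominant. For $g=3$ the components
of $\mu$ are, up to sign, the coefficients of the six monomials $x_i^3x_j$ in $F_1$, so $\mu$ is surjective.
For $g=4$ and $g=5$ it is enough to find a nonempty fiber of $\mu$ of dimension $\dim V-(g^2-g)$.
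This number is $22-12=10$ for $g=4$ and $30-20=10$ for $g=5$.

Let $g=4$. Take the fiber over the matrix with $a_{i,i+1}=1$ and all other entries zero. On this fiber $J_i$ has
rank $2$ and annihilates the $i$th row of $(a_{ij})$. Hence $F_1=r_0x_0x_2+r_1x_1x_3$ with $r_0r_1\neq 0$.
For such $F_1$, the remaining conditions prescribe the coefficients of the eight monomials $x_i^2x_{i\pm1}$ in $F_2$
and leave the other eight coefficients free. So the fiber has dimension $2+8=10$.

Let $g=5$. Take the fiber over the matrix with $a_{i,i+1}=r_i$, $a_{i,i+2}=-r_i$ and all other entries zero,
where $(r_i)\in\G_m^5$ is generic. The condition that $J_i$ annihilates the $i$th row says that $x_ix_{i+1}$ and
$x_ix_{i+2}$ have the same coefficient in each of the three quadrics. Thus
$$(F_1,F_2,F_3)=\sum_{i\in\Z/5}\xi_i\cdot x_i(x_{i+1}+x_{i+2}),\qquad \xi_i\in\kk^3.$$
The columns of $J_i$ are then $\xi_i,\xi_i,\xi_{i-2},\xi_{i-1}$. So our fiber is the subset of $(\kk^3)^5$ given by
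$$\det(\xi_{i-2},\xi_{i-1},\xi_i)=\pm r_i,\qquad i\in\Z/5.$$
It will be nonempty of dimension $15-5=10$ provided these five determinants define a dominant map to $\A^5$.
Start with vectors $\xi_i$ for which none of the determinants vanishes, and rescale each $\xi_i$ by $s_i\in\G_m$.
The determinants are multiplied by $s_{i-2}s_{i-1}s_i$. If all these products equal $1$, then $s_{i+3}=s_i$, so the
$s_i$ are all equal to one cube root of unity. Hence the endomorphism $(s_i)\mapsto(s_{i-2}s_{i-1}s_i)$ of $\G_m^5$
has finite kernel. It is therefore surjective, which finishes the proof.
\end{proof}

\end{document}
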